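# Nuclearity and non-compact internal symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a non-compact simple Lie group cannot act nontrivially by internal symmetries on a quantum field theory which satisfies the energy nuclearity condition, even if the symmetry is spontaneously broken. This follows from a result about arbitrary groups of internal symmetries: on almost every local algebra, each subrepresentation of their canonical implementation is amenable. We also deduce that Kazhdan groups act through compact groups, and that the group of all internal symmetries has an invariant state. These results are applied to show that hyperbolic sigma models have no continuum limit, in any dimension, which is nuclear and keeps the symmetry.

## §1. Introduction

Let $\mathcal A$ be a net of von Neumann algebras on Minkowski space in a vacuum representation (cf. §2.3). An *internal symmetry* of $\mathcal A$ is an automorphism which maps each local algebra $\mathcal A(O)$ onto itself and commutes with the time translations. It is *unbroken* if it preserves the vacuum state, and *spontaneously broken* otherwise (cf. [BDLR1-2]). The net is *nuclear* if for each double cone $O$ the maps
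$$\Theta_{\beta,O}: x\in\mathcal A(O)\mapsto e^{-\beta H}x\Omega$$
have nuclear norm at most $\exp(c\beta^{-n})$ for small $\beta$. This is the phase space condition of [BW], in the form used in [BDF]. It expresses that the free energy of a bounded region grows at most like a power of the temperature.

Groups of unbroken symmetries are known to be compact. This is proved in [DHR] from assumptions on the scattering states, and in [DL] from the split property. Versions for locally covariant theories and for finitely generated conformal field theories are given in [F] and [HO]. Compactness fails for broken symmetries: the Euclidean group $\mathbb R^\ell\rtimes O(\ell)$ acts on $\ell$ massless free scalar fields. As far as we know, no general restriction on the non-compact groups which can occur has been proved. A related conjecture, that non-compact generalized symmetries occur only for free fields, is made in §7.2 of [BCM], where a conflict between non-abelian non-compact groups and the split property is also suggested.

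The main undecided case has been that of simple groups such as $SL(2,\mathbb R)$, $SO_0(1,\ell)$ or $E_{7(7)}$. They are symmetries of classical sigma models with positive energy, and of the corresponding lattice models, where they are spontaneously broken (cf. [NS], [DNS], [SZ]). Can such a symmetry survive in a continuum quantum theory? For the hyperbolic plane in four dimensions, [dL] gives numerical evidence that it cannot. In two dimensions the existence of a continuum limit is listed as an open problem in [S], and a spontaneously broken $SO_0(1,\ell)$ is the first of the alternatives left open in §4.3 of [S].

Theorem 4.2 of this paper answers the question for all nuclear nets: *every continuous action of a connected non-compact simple Lie group by internal symmetries is trivial.* Hence a connected Lie group of internal symmetries, broken or not, is a compact extension of a solvable group. The result holds in every spacetime dimension. It does not assume pointlike fields, conserved currents, scattering states or a scaling limit.

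Theorem 4.2 is derived from Theorem 3.4, which applies to any group. A broken symmetry is still implemented on each local algebra by a canonical unitary $U_g$, and Theorem 3.4 says that every subrepresentation of $U$ is amenable in the sense of [Be]. The proof studies the self-adjoint operator
$$Z=\frac1{2p}\sum_{j=1}^{2p}v_j\,Jv_jJ\,U_{g_j},\tag1$$
where $J$ is the modular conjugation. By the homogeneity theorem of [CS] we can choose local operators $v_j$ which nearly undo the effect of $g_j$ on a given state, so $Z$ has spectrum close to $1$. On the other hand the symmetries commute with the dynamics, so the local operators which appear in $Z^k$ carry an energy not much larger than $k$. Nuclearity then confines the relevant vectors to a small subspace. A non-amenable representation leaves such a subspace exponentially fast, and this gives a contradiction.

The use of spectral radii goes back to [K]. Other instances of the principle that slow growth implies amenability are found in [C2], [GK] and [CiS]. The closest result in field theory is that nuclearity implies hyperfiniteness of the local algebras [BDF].

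The paper is divided as follows. In §2 we recall standard forms, amenable representations and nets, and we check that enough local algebras are factors. In §3.1 we estimate the dimension of the space spanned by long products of smooth local operators, and in §3.2 we prove Theorem 3.4. Lie groups are treated in §4.1 and discrete groups in §4.2. In §4.3 we discuss sigma models, examples and some remaining questions.

## §2. Nets and their internal symmetries

### §2.1 Standard forms

All Hilbert spaces are separable, and inner products are linear in the second variable. Let $M$ be a von Neumann algebra with a cyclic and separating vector $\Omega$ in a Hilbert space $L^2(M)$. Let $J$ be the modular conjugation and $\mathcal P$ the natural cone, so that $JMJ=M'$ and $J\Omega=\Omega$. We give $\operatorname{Aut}(M)$ the topology of pointwise norm convergence on the predual. Parts (a) and (b) below are from [H] (also cf. Chapters IX and X of [T]), and (c) is the main theorem of [CS].

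**Proposition 2.1.** *(a) The cone $\mathcal P$ spans $L^2(M)$. Each normal state $\varphi$ is represented by a unique $\xi_\varphi\in\mathcal P$, and $\|\xi_\varphi-\xi_\psi\|^2\le\|\varphi-\psi\|$.*

*(b) There is a unitary representation $U$ of $\operatorname{Aut}(M)$, the canonical implementation, such that*
$$U_\gamma xU_\gamma^*=\gamma(x),\qquad U_\gamma J=JU_\gamma,\qquad U_\gamma\xi_\varphi=\xi_{\varphi\circ\gamma^{-1}}.$$
*It is a homeomorphism onto a closed subgroup of the unitary group. We have $U_{\operatorname{Ad}u}=uJuJ$ for unitary $u\in M$, and $U_{\gamma\otimes \mathrm{id}}=U_\gamma\otimes1$ for tensor products. A pointwise $\sigma$-weakly continuous action of a locally compact group gives a strongly continuous representation.*

*(c) If $M$ is a factor of type $\mathrm{III}_1$, then for any normal states $\varphi,\psi$ and any $\epsilon>0$ there is a unitary $u\in M$ with $\|\varphi\circ\operatorname{Ad}u-\psi\|<\epsilon$.*

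We denote by $R$ the Araki–Woods factor of type $\mathrm{III}_1$, with a cyclic and separating unit vector $\Omega_R$. It is generated by an increasing sequence of unital matrix subalgebras $R_m$. For any factor $N$ the factor $N\otimes R$ is of type $\mathrm{III}_1$ (cf. §3.6 of [C1]).

### §2.2 Amenable representations

Let $\pi$ be a unitary representation of a group $\Gamma$ on $\mathcal K\ne0$. We ignore any topology on $\Gamma$ here. For a finite family $S=(g_1,\dots,g_p)$ in $\Gamma$ we put $g_{p+j}=g_j^{-1}$, and we let $\mu_S$ be the average of the point masses at $g_1,\dots,g_{2p}$. The formula
$$\Phi_S(T)=\frac1{2p}\sum_{j=1}^{2p}\pi(g_j)T\pi(g_j)^*$$
defines a self-adjoint contraction on the Hilbert–Schmidt operators on $\mathcal K$. We denote its norm by $\lambda_S(\pi)$.

The representation $\pi$ is called *amenable* if $\lambda_S(\pi)=1$ for all $S$. By including the identity in $S$ one sees that this means that $\pi\otimes\bar\pi$ has almost invariant vectors. By Th. 5.1 of [Be] it is equivalent to the existence of a state on $B(\mathcal K)$ which is invariant under $\operatorname{Ad}\pi(\Gamma)$.

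**Lemma 2.2.** *Let $\lambda>0$ and put $m_k(\xi)=\sum_g\mu_S^{*k}(g)\,|\langle\xi,\pi(g)\xi\rangle|^2$.*

*(1) If $\lambda_S(\pi)\le\lambda$, then $m_k(\xi)\le\lambda^k\|\xi\|^4$.*

*(2) If $m_k(\xi)=O(\lambda^k)$ for each $\xi$ in a total subset of $\mathcal K$, then $\lambda_S(\pi)\le\lambda$.*

*Proof:* For $T=|\xi\rangle\langle\xi|$ we have $m_k(\xi)=\langle T,\Phi_S^k(T)\rangle$, and (1) follows. For $T=|\xi\rangle\langle\eta|$ with $\xi,\eta$ in the total subset, the Cauchy–Schwarz inequality gives
$$|\langle T,\Phi_S^k(T)\rangle|\le m_k(\xi)^{1/2}m_k(\eta)^{1/2}=O(\lambda^k).$$
So $T$ lies in the spectral subspace of $\Phi_S$ for $[-\lambda,\lambda]$. These $T$ are total, which proves (2). ∎

### §2.3 Nets

By a *net* we shall mean a map $O\mapsto\mathcal A(O)$ from the double cones of Minkowski space of dimension $d\ge2$ to the von Neumann algebras on a Hilbert space $\mathcal H$, with the following properties.

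**A. Isotony.** If $O_1\subset O_2$, then $\mathcal A(O_1)\subset\mathcal A(O_2)$.

**B. Time translations.** There is a self-adjoint operator $H$ such that $\alpha_t=\operatorname{Ad}e^{itH}$ maps $\mathcal A(O)$ onto $\mathcal A(O+(t,0))$.

**C. Vacuum.** $H\ge0$, and $\ker H=\mathbb C\Omega$ for a unit vector $\Omega$. We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$.

**D. Separating property.** $\Omega$ is separating for each $\mathcal A(O)$.

Property D is the usual consequence of locality and the Reeh–Schlieder theorem. We make no other use of locality, so Fermi fields are allowed. Lorentz covariance is not needed.

The nuclear norm $\|\Theta\|_1$ of a map from a Banach space to $\mathcal H$ is the infimum of $\sum_j\|\phi_j\|\|\psi_j\|$ over all expansions $\Theta(x)=\sum_j\phi_j(x)\psi_j$, where the $\phi_j$ are bounded functionals and the $\psi_j$ are vectors.

**Definition 2.3.** A net is *nuclear* if for each $O$ there are constants $c,n>0$ such that
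$$\|\Theta_{\beta,O}\|_1\le\exp(c\beta^{-n}),\qquad0<\beta\le1.\tag2$$

Let $\mathfrak A$ be the norm closure of $\bigcup_O\mathcal A(O)$.

**Definition 2.4.** An *internal symmetry* is an automorphism $\gamma$ of $\mathfrak A$ such that $\gamma(\mathcal A(O))=\mathcal A(O)$ for all $O$ and $\gamma\alpha_t=\alpha_t\gamma$ for all $t$. An *action* of a group on $\mathcal A$ is a homomorphism $g\mapsto\gamma_g$ into the group of internal symmetries. An action of a Lie group is *continuous* if $g\mapsto\gamma_g(x)$ is $\sigma$-weakly continuous for all $O$ and all $x\in\mathcal A(O)$.

We do not require $\omega\circ\gamma=\omega$, nor that $\gamma$ be implemented by a unitary on $\mathcal H$.

Let $O_r=\{|x^0|+|\vec x|<r\}$ and define
$$N_r=\bigvee_{r'<r}\mathcal A(O_{r'})\subset\mathcal A(O_r).$$
Each local algebra is contained in $N_r$ for large $r$. By A and B,
$$\alpha_t(N_{r'})\subset N_r\quad\text{if }|t|\le r-r'.\tag3$$
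An internal symmetry restricts to an automorphism of the von Neumann algebra $\mathcal A(O_r)$. It is therefore normal there, and it maps $N_r$ onto itself. By D we may identify $L^2(N_r)$ with $\overline{N_r\Omega}\subset\mathcal H$. For an action of a group on $\mathcal A$ we denote by $U_r$ its canonical implementation on $L^2(N_r)$.

The following lemma saves us from assuming that the local algebras are factors. It does not use nuclearity.

**Lemma 2.5.** *$N_r$ is a factor for almost every $r>0$.*

*Proof:* We regard $\mathcal H$ as a real Hilbert space. Let $V_r$ be the closure of $\{x\Omega:x=x^*\in N_r\}$, and let
$$W_r=\{\psi\in V_r:\operatorname{Im}\langle\psi,\eta\rangle=0\ \ \forall\eta\in V_r\}.$$
If $z$ is a self-adjoint central element of $N_r$, then $z\Omega\in W_r$. By D it is enough to show that $W_r\subset\mathbb C\Omega$ for almost all $r$.

The real projections $p_r,q_r$ onto $V_r$ and $iV_r$ increase with $r$. So the projection $w_r=\lim_j(p_r(1-q_r))^j$ onto $W_r$ depends measurably on $r$. Fix $\chi\in\mathcal H$ and a bounded interval $I\subset(0,\infty)$, and put
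$$\psi_r=w_r\chi,\qquad\psi=\int_I\psi_r\,dr,\qquad F(t)=\operatorname{Im}\langle\psi,e^{itH}\psi\rangle.$$
By (3) we have $\operatorname{Im}\langle\psi_r,e^{itH}\psi_{r'}\rangle=0$ whenever $|t|\le|r-r'|$, and in particular for $t=0$. Hence only the pairs with $|r-r'|<|t|$ contribute to $F(t)$, and
$$|F(t)|\le2|t|\,\|\chi\|\int_I\|(e^{itH}-1)\psi_{r'}\|\,dr'.$$
So $F(t)/t$ is bounded and tends to $0$ as $t\to0$. It follows that
$$\Big\langle\psi,\frac{b^2H}{b^2+H^2}\psi\Big\rangle=b^2\int_0^\infty e^{-bt}F(t)\,dt\longrightarrow0\qquad(b\to\infty).$$
Since $H\ge0$, the left side is non-negative and non-decreasing in $b$. So it vanishes, and $\psi\in\ker H=\mathbb C\Omega$. As $I$ is arbitrary, $\psi_r\in\mathbb C\Omega$ for almost all $r$. Letting $\chi$ run over a countable dense set proves the lemma. ∎

## §3. Nuclearity and amenability

In this section we fix $r$ such that $N=N_r$ is a factor, and we assume (2) for $O=O_r$. We also fix a number $s$ with
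$$1<s<1+\frac1n.\tag4$$
Let $M=N\otimes R$, a factor of type $\mathrm{III}_1$, and let $\tilde\Omega=\Omega\otimes\Omega_R$. Then
$$L^2(M)=\overline{M\tilde\Omega}=L^2(N)\otimes L^2(R)\subset\mathcal H\otimes L^2(R).$$
We denote by $J$ the modular conjugation of $(M,\tilde\Omega)$ on $L^2(M)$. The dynamics and the symmetries will act trivially on $R$, and we write $H,\alpha_t,\gamma$ for $H\otimes1$, $\alpha_t\otimes\mathrm{id}$, $\gamma\otimes\mathrm{id}$. The spectral projection of $H$ for $[0,L]$ is denoted by $P_L$.

### §3.1 Products of smooth local operators

For $C\ge1$ and $m\in\mathbb N$ let $\mathcal D(C,m)$ be the set of all $x\in\bigcup_{r'<r}\mathcal A(O_{r'})\otimes R_m$ such that $t\mapsto\alpha_t(x)$ is smooth in norm and its derivatives $\delta^j(x)$ at $t=0$ satisfy
$$\|\delta^j(x)\|\le C^j(j!)^s,\qquad j\ge0.$$
In particular $\|x\|\le1$. These sets contain $1$ and increase with $C$ and $m$. We denote their union by $\mathcal D$.

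**Lemma 3.1.** *(1) $\mathcal D(C,m)$ is invariant under adjoints and under all internal symmetries.*

*(2) $\mathcal D$ is strongly dense in the unit ball of $M$.*

*(3) Let $k\ge1$ and $L_k=4eCk^s$. If $x$ is a product of at most $k+1$ elements of $\mathcal D(C,m)$, then $\|(1-P_{L_k})x\tilde\Omega\|\le e^{-k}$.*

*Proof:* Ad (1): The adjoint and the internal symmetries are isometric, commute with $\alpha_t$, and preserve each $\mathcal A(O_{r'})\otimes R_m$.

Ad (2): By Kaplansky's theorem it is enough to approximate a contraction $x\in\mathcal A(O_{r'})\otimes R_m$ with $r'<r$. Let $f$ be the infinite convolution of the uniform probability densities on $[0,\epsilon i^{-s}]$, $i\ge1$. Since $s>1$, $f$ is a probability density supported in an interval of length $O(\epsilon)$ starting at $0$. Differentiating each of the first $j$ factors once, we see that $f$ is smooth and
$$\|f^{(j)}\|_{L^1}\le(2/\epsilon)^j(j!)^s.$$
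So $\int f(t)\alpha_t(x)\,dt$ lies in $\mathcal D(2/\epsilon,m)$ for small $\epsilon$. It converges strongly to $x$ as $\epsilon\to0$.

Ad (3): We may assume that there are exactly $k+1$ factors. By the Leibniz rule,
$$\|\delta^k(x)\|\le C^k\,k!\sum_{j_0+\dots+j_k=k}(j_0!\cdots j_k!)^{s-1}\le C^k(k!)^s\binom{2k}k\le(4Ck^s)^k.$$
Since $e^{itH}x\tilde\Omega=\alpha_t(x)\tilde\Omega$, we have $\|H^kx\tilde\Omega\|\le\|\delta^k(x)\|$. Hence
$$\|(1-P_{L_k})x\tilde\Omega\|\le L_k^{-k}(4Ck^s)^k=e^{-k}.\qquad∎$$

The next lemma is the only place where (2) is used. Its proof is a variant of Auerbach's maximal volume argument.

**Lemma 3.2.** *Let $L\ge1$, $\tau>0$, and*
$$K=K(L,m)=\dim(R_m)\exp\big((1+c)L^{n/(n+1)}\big).$$
*Let $X$ be a finite set of contractions in $N\otimes R_m$ such that $\|(1-P_L)x\tilde\Omega\|\le\tau/2$ for all $x\in X$. Then there are $x_1,\dots,x_D\in X$, with $0\le D\le4K^2/\tau^2$, such that for each $x\in X$ there are scalars $c_i$ with*
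$$|c_i|\le1,\qquad\Big\|x\tilde\Omega-\sum_{i=1}^Dc_ix_i\tilde\Omega\Big\|\le\tau.$$

*Proof:* Expand $x\in N\otimes R_m$ in matrix units of $R_m$, and write $P_L=(P_Le^{\beta H})e^{-\beta H}$ with $\beta=L^{-1/(n+1)}$. By (2) the map $x\mapsto P_Lx\tilde\Omega$ on $N\otimes R_m$ has nuclear norm at most $K$. For orthonormal vectors $e_1,\dots,e_D$ and any vector $\psi$ we have $\sum_i|\langle e_i,\psi\rangle|\le\sqrt D\,\|\psi\|$. Applying this to each term of a nuclear expansion, we get for any contractions $x_i\in N\otimes R_m$
$$\sum_{i=1}^D|\langle e_i,P_Lx_i\tilde\Omega\rangle|\le K\sqrt D.\tag5$$

Choose a subset $\{x_1,\dots,x_D\}$ of $X$ which maximizes
$$\tau^{-D}\operatorname{vol}(x_1\tilde\Omega,\dots,x_D\tilde\Omega).$$
Here $\operatorname{vol}$ is the square root of the Gram determinant, and the empty set has value $1$. The maximum is positive, so the $x_i\tilde\Omega$ are linearly independent.

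For $x\in X$ let $\sum_ic_ix_i\tilde\Omega$ be the orthogonal projection of $x\tilde\Omega$ onto their span. Adjoining $x$ cannot increase the value, so $x\tilde\Omega$ is within $\tau$ of the span. Replacing $x_i$ by $x$ multiplies the volume by at least $|c_i|$, so $|c_i|\le1$.

Removing $x_i$ cannot increase the value either, so $x_i\tilde\Omega$ has distance at least $\tau$ from the span of the others. The Gram–Schmidt vectors $e_i$ therefore satisfy $|\langle e_i,x_i\tilde\Omega\rangle|\ge\tau$, and hence $|\langle e_i,P_Lx_i\tilde\Omega\rangle|\ge\tau/2$. Now (5) gives $D\tau/2\le K\sqrt D$. ∎

For fixed $C$ and $m$ put $K_k=K(L_k,m)$. By (4) we have $sn/(n+1)<1$, so
$$\lim_{k\to\infty}K_k^{1/k}=1.\tag6$$

**Proposition 3.3.** *Fix $C$, $m$ and a number $\rho$ with $e^{-1/3}<\rho<1$. The following holds for all sufficiently large $k$. If $X$ is a finite set of products of at most $k+1$ elements of $\mathcal D(C,m)$, then there is a subspace $\mathcal E\subset L^2(M)$ such that*
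$$\dim\mathcal E\le(2K_k\rho^{-k})^8,\qquad\operatorname{dist}(xJy\tilde\Omega,\mathcal E)\le2\rho^k\quad\forall x,y\in X.$$

*Proof:* Put $\tau=\rho^k$, $B=4K_k^2/\tau^2$ and $\tau'=\tau/B$. By (6) and $\rho^3>e^{-1}$, we have $e^{-k}\le\tau'/2\le\tau/2$ for large $k$. So by (3) of Lemma 3.1 we can apply Lemma 3.2 to $X$ with $L=L_k$, both for $\tau$ and for $\tau'$.

With $\tau$ we obtain elements $x_i\in X$, at most $B$ in number. With $\tau'$ we obtain elements $y_j\in X$, at most $4K_k^2/\tau'^2=B^3$ in number. Let $\mathcal E$ be the span of the vectors $x_iJy_j\tilde\Omega$. Then $\dim\mathcal E\le B^4$, which is the stated bound.

Let $x,y\in X$. Choose $|c_i|\le1$ with $\|x\tilde\Omega-\sum_ic_ix_i\tilde\Omega\|\le\tau$, and choose $\eta$ in the span of the $y_j\tilde\Omega$ with $\|y\tilde\Omega-\eta\|\le\tau'$. The contraction $JyJ$ commutes with $M$ and maps $\tilde\Omega$ to $Jy\tilde\Omega$. Applying it to the first inequality we get
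$$\Big\|xJy\tilde\Omega-\sum_ic_ix_iJy\tilde\Omega\Big\|\le\tau.$$
The second inequality gives
$$\Big\|\sum_ic_ix_iJy\tilde\Omega-\sum_ic_ix_iJ\eta\Big\|\le B\tau'=\tau.$$
Since $\sum_ic_ix_iJ\eta\in\mathcal E$, the proposition is proved. ∎

### §3.2 The canonical implementation

The following is the main result of §3.

**Theorem 3.4.** *Let a group $\Gamma$ act on a net $\mathcal A$. Suppose that $N_r$ is a factor and that (2) holds for $O_r$. Then the restriction of $U_r$ to any nonzero closed invariant subspace of $L^2(N_r)$ is amenable. In particular, if $\mathcal A$ is nuclear this holds for almost every $r$.*

*Proof:* The last statement follows from the first and Lemma 2.5. Let $\pi$ be the restriction of $U_r$ to a nonzero closed invariant subspace $\mathcal K$. Suppose that $\lambda_S(\pi)<1$ for some $S=(g_1,\dots,g_p)$. Choose $\rho$ with
$$e^{-1/3}<\rho<1,\qquad\lambda_S(\pi)\le\rho^6.\tag7$$
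Write $U_g=U_r(g)\otimes1$ for the canonical implementation on $L^2(M)$, and fix a unit vector $\xi\in\mathcal K\otimes\Omega_R$. We obtain a contradiction in three steps.

*In the first step we construct the operator $Z$ of (1) so that $Q\xi\neq0$, where $Q$ is the spectral projection of $Z$ for $(\rho,1]$.*

By (a) of Prop. 2.1 there is a normal state $\varphi$ of $M$ with $\kappa:=|\langle\xi_\varphi,\xi\rangle|>0$. The vector $U_{g_j}\xi_\varphi$ is the representative in the cone of the state $\varphi\circ\gamma_{g_j}^{-1}$. Since $M$ is a factor of type $\mathrm{III}_1$, Prop. 2.1 gives unitaries $v_1,\dots,v_p\in M$ such that
$$\|v_jJv_jJ\,U_{g_j}\xi_\varphi-\xi_\varphi\|<(1-\rho)\kappa^2.\tag8$$
The map $v\mapsto vJvJ$ is strongly continuous on the unit ball. So by (2) of Lemma 3.1 we may replace the $v_j$ by elements of some $\mathcal D(C,m)$, no longer unitary, for which (8) still holds. Put
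$$v_{p+j}=\gamma_{g_j}^{-1}(v_j^*)\in\mathcal D(C,m),\qquad 1\le j\le p,$$
and let $T_j=v_jJv_jJ\,U_{g_j}$ for $1\le j\le2p$. Then $T_{p+j}=T_j^*$, so $Z=\frac1{2p}\sum_jT_j$ is a self-adjoint contraction. By (8),
$$(1-\rho)\|(1-Q)\xi_\varphi\|^2\le\langle\xi_\varphi,(1-Z)\xi_\varphi\rangle<(1-\rho)\kappa^2.$$
If $Q\xi=0$, then $\kappa=|\langle(1-Q)\xi_\varphi,\xi\rangle|<\kappa$. Hence $Q\xi\ne0$.

*In the second step we show that for every $a\in\mathcal D$*
$$\limsup_{k\to\infty}|\langle a\tilde\Omega,Z^k\xi\rangle|^{1/k}\le\rho.\tag9$$

Enlarging $C$ and $m$, we may assume that $a\in\mathcal D(C,m)$. For a word $w=(j_1,\dots,j_k)$ in the letters $1,\dots,2p$ put $g_w=g_{j_1}\cdots g_{j_k}$ and
$$v_w=v_{j_1}\,\gamma_{g_{j_1}}(v_{j_2})\cdots\gamma_{g_{j_1}\cdots g_{j_{k-1}}}(v_{j_k}).$$
By (b) of Prop. 2.1 we have $T_{j_1}\cdots T_{j_k}=v_wJv_wJ\,U_{g_w}$. Denote by $\mathbb E$ the average over all words of length $k$. Since $Jv_w^*J$ commutes with $a$,
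$$\langle a\tilde\Omega,Z^k\xi\rangle=\mathbb E\,\langle Y_w,U_{g_w}\xi\rangle,\qquad Y_w:=v_w^*a\,Jv_w^*\tilde\Omega.$$

By (1) of Lemma 3.1, both $v_w^*a$ and $v_w^*$ are products of at most $k+1$ elements of $\mathcal D(C,m)$. For large $k$ let $\mathcal E$ be the subspace given by Prop. 3.3 for the finite set of these products, and let $E$ be the projection onto $\mathcal E$. We have $\|Y_w\|\le1$ and $\|(1-E)Y_w\|\le2\rho^k$. Hence
$$|\langle a\tilde\Omega,Z^k\xi\rangle|\le2\rho^k+\big(\mathbb E\,\|EU_{g_w}\xi\|^2\big)^{1/2}.$$
The restriction of $U$ to $\mathcal K\otimes\Omega_R$ is a copy of $\pi$. So by the Cauchy–Schwarz inequality for Hilbert–Schmidt operators and by (7),
$$\mathbb E\,\|EU_{g_w}\xi\|^2=\operatorname{Tr}\big(E\,\Phi_S^k(|\xi\rangle\langle\xi|)\big)\le(\dim\mathcal E)^{1/2}\rho^{6k}\le(2K_k)^4\rho^{2k}.$$
Thus $|\langle a\tilde\Omega,Z^k\xi\rangle|\le(2+4K_k^2)\rho^k$, and (9) follows from (6).

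*Finally we show that $Q\xi=0$.*

Let $a\in\mathcal D$, and let $\nu$ be the complex spectral measure of $Z$ for the pair $a\tilde\Omega,\xi$. Its Cauchy transform is holomorphic off $[-1,1]$, and for $|\zeta|>1$ it is given by
$$\int\frac{d\nu(t)}{\zeta-t}=\sum_{k\ge0}\langle a\tilde\Omega,Z^k\xi\rangle\,\zeta^{-k-1}.$$
By (9) the series converges for $|\zeta|>\rho$. So the transform extends holomorphically across $(\rho,\infty)$, and $\nu$ vanishes on $(\rho,1]$ by the Stieltjes inversion formula. This means $\langle a\tilde\Omega,Q\xi\rangle=0$. The vectors $a\tilde\Omega$ are total in $L^2(M)$ by (2) of Lemma 3.1. Hence $Q\xi=0$, contradicting the first step. ∎

We note that the constant $\rho$ in (9) does not depend on $C$ and $m$. For this reason no quantitative form of (c) of Prop. 2.1 is needed.

It is also important that the theorem covers all subrepresentations. A nontrivial representation of $SL(2,\mathbb R)$ without invariant vectors can be amenable, because the complementary series approach the trivial representation. We will see that it always has a subrepresentation which is not.

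## §4. Applications

### §4.1 Lie groups

Let $\mathbf G$ be the universal covering group of $SL(2,\mathbb R)$. Choose $g_1,g_2\in\mathbf G$ whose images freely generate a discrete subgroup of $PSL(2,\mathbb R)$. Let $S=(g_1,g_2)$, and let $\mathbb F\subset\mathbf G$ be the free group which they generate. The following lemma is a consequence of the well known decay of matrix coefficients. We include a proof because $\mathbf G$ has infinite center.

**Lemma 4.1.** *Every nontrivial continuous unitary representation $\pi$ of $\mathbf G$ has a nonzero subrepresentation $\pi_0$ with $\lambda_S(\pi_0)<1$.*

*Proof:* We first show that $\lambda_S(\sigma)<1$ for a nontrivial irreducible representation $\sigma$. The center and the Casimir operator act by scalars, and the rotation subgroup has a smooth unit eigenvector $\xi$ (cf. [P]). Put $f(g)=\langle\xi,\sigma(g)\xi\rangle$. Then $|f(g)|$ depends only on the distance $|g|$ by which $g$ moves the base point of the hyperbolic plane.

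As $\sigma$ is irreducible and infinite dimensional, $\sigma\otimes\bar\sigma$ is a representation of $PSL(2,\mathbb R)$ without invariant vectors. Its coefficients vanish at infinity by [HM], so $f(g)\to0$ as $|g|\to\infty$.

Let $F(t)$ be the value of $f$ on the one-parameter subgroup which lifts $\operatorname{diag}(e^{t/2},e^{-t/2})$. The Casimir equation reads
$$F''+\coth(t)\,F'+\frac{b_1}{\cosh^2(t/2)}\,F=b_2F$$
with real constants $b_1,b_2$. In the variable $x=e^{-t}$ this equation has a regular singular point at $0$. Hence a solution which tends to $0$ there is $O(x^\epsilon)$ for some $\epsilon>0$. So $f(g)=O(e^{-\epsilon|g|})$. For fixed $h\in\mathbf G$ the same estimate holds for the function $f_h(g)=f(h^{-1}gh)$, which is the diagonal coefficient of $\sigma(h)\xi$.

By discreteness the number of $g\in\mathbb F$ with $|g|\le t$ is $O(e^t)$. So there is $q\ge1$, independent of $h$, with $\sum_{g\in\mathbb F}|f_h(g)|^{2q}<\infty$. By [K], convolution by $\mu_S$ has norm $\sqrt3/2$ on $\ell^2(\mathbb F)$, and so $\mu_S^{*k}(g)\le(\sqrt3/2)^k$ for all $g$. Jensen's inequality gives
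$$m_k(\sigma(h)\xi)^q\le(\sqrt3/2)^k\sum_{g\in\mathbb F}|f_h(g)|^{2q}.$$
The vectors $\sigma(h)\xi$ are total, so $\lambda_S(\sigma)\le(\sqrt3/2)^{1/q}<1$ by (2) of Lemma 2.2.

In general write $\pi=\int^\oplus\sigma_y\,d\nu(y)$ with $\sigma_y$ irreducible. The function $y\mapsto\lambda_S(\sigma_y)$ is measurable, since it is the norm of a measurable field of operators. As $\pi$ is nontrivial, there is $0<\lambda<1$ such that $Y=\{y:\lambda_S(\sigma_y)\le\lambda\}$ has positive measure. Let $\pi_0$ be the integral over $Y$. For a vector $\eta=(\eta_y)$ in its space, Minkowski's inequality and (1) of Lemma 2.2 give
$$m_k(\eta)^{1/2}\le\int_Ym_k(\eta_y)^{1/2}\,d\nu(y)\le\lambda^{k/2}\|\eta\|^2.$$
So $\lambda_S(\pi_0)\le\lambda$ by (2) of Lemma 2.2. ∎

**Theorem 4.2.** *Let a connected Lie group $G$ act continuously by internal symmetries on a nuclear net $\mathcal A$.*

*(1) If the Lie algebra of $G$ is simple and non-compact, then the action is trivial.*

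*(2) If the action is faithful, then the quotient of $G$ by its solvable radical is compact. In particular $G$ is amenable.*

*Proof:* Ad (1): The Lie algebra of $G$ contains a copy of $\mathfrak{sl}(2,\mathbb R)$. So we have a homomorphism $\mathbf G\to G$ with nonzero differential, and hence a continuous action of $\mathbf G$ on $\mathcal A$.

Let $r$ be such that $N_r$ is a factor. By (b) of Prop. 2.1, $U_r$ is a continuous unitary representation of $\mathbf G$. If it were nontrivial, Lemma 4.1 would give a non-amenable subrepresentation, contrary to Theorem 3.4. So $\mathbf G$ acts trivially on $N_r$. By Lemma 2.5 we can take $r$ arbitrarily large, so $\mathbf G$ acts trivially on $\mathfrak A$.

The kernel of the action of $G$ is therefore a closed normal subgroup with nonzero Lie algebra. By simplicity and connectedness it is all of $G$.

Ad (2): Let $\mathfrak s$ be a Levi factor of the Lie algebra of $G$. A non-compact simple ideal of $\mathfrak s$ would generate a connected Lie subgroup, which acts trivially by (1). This contradicts faithfulness. So $\mathfrak s$ is compact semisimple, and the quotient of $G$ by its radical is compact by Weyl's theorem. ∎

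### §4.2 Discrete groups

A discrete group has *property (T)* if every unitary representation with almost invariant vectors has a nonzero invariant vector. Examples are $SL(\ell,\mathbb Z)$ for $\ell\ge3$ and the lattices in $E_{7(7)}$ (cf. [BHV]). Such groups can act nontrivially on nuclear nets, for instance through finite quotients. The next result shows that they always act through compact groups.

**Corollary 4.3.** *Let a discrete group $\Gamma$ with property (T) act on a nuclear net. For almost every $r$, the representation $U_r$ is a direct sum of finite dimensional representations, and the image of $\Gamma$ in $\operatorname{Aut}(N_r)$ has compact closure. For every $O$ the vacua $\omega\circ\gamma_g$, $g\in\Gamma$, form a relatively norm compact set of states on $\mathcal A(O)$.*

*Proof:* Let $N_r$ be a factor and let $\pi$ be a nonzero subrepresentation of $U_r$. By Theorem 3.4 and property (T), there is a nonzero Hilbert–Schmidt operator $T$ commuting with $\pi$. An eigenspace of $T^*T$ for a positive eigenvalue is a finite dimensional subrepresentation. By Zorn's lemma $U_r$ is a direct sum of such representations.

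So $U_r(\Gamma)$ is contained in a product of finite dimensional unitary groups, which is strongly compact. The remaining statements follow from (b) of Prop. 2.1, taking $r$ so large that $\mathcal A(O)\subset N_r$. ∎

For arbitrary groups we have the following.

**Corollary 4.4.** *Let $\mathcal A$ be a nuclear net.*

*(1) There is a state on $\mathfrak A$ which is invariant under all internal symmetries.*

*(2) Let a group $\Gamma$ act on $\mathcal A$ and on a measurable space $X$. Suppose that there is a positive unital equivariant linear map from the bounded measurable functions on $X$ to $\mathfrak A$. Then $X$ has a $\Gamma$-invariant mean.*

*Proof:* Apply Theorem 3.4 to the group of all internal symmetries and to the whole space $L^2(N_r)$. By §2.2 there is an invariant state on $B(L^2(N_r))$, and it restricts to an invariant state on $N_r$. Extend this to a state on $\mathfrak A$. Any weak\* limit point of these states as $r\to\infty$ is invariant, which proves (1). Composing this state with the given map proves (2). ∎

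A map as in (2) is an order parameter with values in $X$. So a discrete group $\Gamma$ which has an order parameter with values in $\Gamma$ itself must be amenable. Similarly $SL(2,\mathbb Z)$ cannot have an order parameter with values in the upper half plane, since it contains a non-abelian free subgroup which acts there freely with a Borel fundamental domain.

### §4.3 Sigma models and examples

Consider a sigma model with target $G/K$, where $G$ is a connected non-compact simple Lie group. The hyperbolic models correspond to $G=SO_0(1,\ell)$. We say that a continuum limit *keeps the symmetry* if it yields a net in the sense of §2.3 with a nontrivial continuous action of $G$.

**Corollary 4.5.** *In no dimension $d\ge2$ does such a model have a nuclear continuum limit which keeps the symmetry. More precisely, suppose that $G$ acts continuously on a net and acts nontrivially on $\mathcal A(O_{r_0})$. Then for every $r>r_0$ the bound (2) fails for $O_r$, whatever $c$ and $n$ are.*

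*Proof:* Suppose that (2) holds for $O_r$. By Lemma 2.5 choose $r'\in(r_0,r)$ such that $N_{r'}$ is a factor. Then (2) holds for $O_{r'}$, so Theorem 3.4 applies to $N_{r'}$. As in the proof of (1) of Theorem 4.2, the kernel of the action of $G$ on $N_{r'}$ contains the image of $\mathbf G$, and hence is all of $G$. This is a contradiction, since $\mathcal A(O_{r_0})\subset N_{r'}$. ∎

The corollary does not depend on the lattice action or on the renormalization of the fields. Three alternatives for a continuum limit of the hyperbolic models are listed in §4.3 of [S]: a spontaneously broken symmetry, an infinite unitary multiplet of fields, or a theory of a subset of the fields in which the symmetry is not visible. For nuclear nets only the third remains. We make no claim about limits of this third kind, or about the reconstructions on non-separable Hilbert spaces discussed in [NS] and [S], which are not nets in our sense.

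Non-compact groups as such are not excluded. The net of $\ell$ massless free scalar fields in four dimensions is nuclear (cf. [BJ]), and $\mathbb R^\ell\rtimes O(\ell)$ acts on it faithfully by shifts and rotations of the fields. So every compact Lie group, and every semidirect product of such a group with a vector group, occurs in (2) of Theorem 4.2. This agrees with the simulations reported in [dL], in which the hyperbolic plane model appears to become a pair of massless free fields as the cutoff is removed.

Some phase space condition is also necessary. Any orthogonal representation of $G$ on an infinite dimensional real Hilbert space gives an action of $G$ on the net of a free field with that multiplicity space.

Theorem 4.2 does not decide which solvable groups occur. For example, we do not know whether the Heisenberg group or the $ax+b$ group can act faithfully and continuously on a nuclear net. A negative answer would be a further step towards the conjecture of [BCM].

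## References

[BCM] V. Benedetti, H. Casini and J. M. Magán, *Generalized symmetries and Noether's theorem in QFT*, arXiv:2205.03412.

[BDF] D. Buchholz, C. D'Antoni and K. Fredenhagen, *The universal structure of local algebras*, Comm. Math. Phys. **111**, 123–135 (1987).

[BDLR1] D. Buchholz, S. Doplicher, R. Longo and J. E. Roberts, *A new look at Goldstone's theorem*, Rev. Math. Phys., special issue, 49–83 (1992).

[BDLR2] D. Buchholz, S. Doplicher, R. Longo and J. E. Roberts, *Extensions of automorphisms and gauge symmetries*, Comm. Math. Phys. **155**, 123–134 (1993).

[Be] M. E. B. Bekka, *Amenable unitary representations of locally compact groups*, Invent. Math. **100**, 383–401 (1990).

[BHV] B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's property (T)*, Cambridge University Press, 2008.

[BJ] D. Buchholz and P. Jacobi, *On the nuclearity condition for massless fields*, Lett. Math. Phys. **13**, 313–323 (1987).

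[BW] D. Buchholz and E. H. Wichmann, *Causal independence and the energy-level density of states in local quantum field theory*, Comm. Math. Phys. **106**, 321–344 (1986).

[C1] A. Connes, *Une classification des facteurs de type III*, Ann. Sci. École Norm. Sup. **6**, 133–252 (1973).

[C2] A. Connes, *Compact metric spaces, Fredholm modules, and hyperfiniteness*, Ergodic Theory Dynam. Systems **9**, 207–220 (1989).

[CiS] F. Cipriani and J.-L. Sauvageot, *Amenability and subexponential spectral growth rate of Dirichlet forms on von Neumann algebras*, arXiv:1611.01749.

[CS] A. Connes and E. Størmer, *Homogeneity of the state space of factors of type III₁*, J. Funct. Anal. **28**, 187–196 (1978).

[DHR] S. Doplicher, R. Haag and J. E. Roberts, *Fields, observables and gauge transformations I*, Comm. Math. Phys. **13**, 1–23 (1969).

[DL] S. Doplicher and R. Longo, *Standard and split inclusions of von Neumann algebras*, Invent. Math. **75**, 493–536 (1984).

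[dL] J. de Lyra, B. DeWitt, S. K. Foong, T. Gallivan, R. Harrington, A. Kapulkin, E. Myers and J. Polchinski, *The quantized O(1,2)/O(2)×Z₂ sigma model has no continuum limit in four dimensions. I. Theoretical framework*, hep-lat/9205014.

[DNS] A. Duncan, M. Niedermaier and E. Seiler, *Vacuum orbit and spontaneous symmetry breaking in hyperbolic sigma models*, Nucl. Phys. B **720**, 235 (2005).

[F] C. J. Fewster, *Endomorphisms and automorphisms of locally covariant quantum field theories*, arXiv:1201.3295.

[GK] E. Guentner and J. Kaminker, *Exactness and uniform embeddability of discrete groups*, J. London Math. Soc. **70**, 703–718 (2004).

[H] U. Haagerup, *The standard form of von Neumann algebras*, Math. Scand. **37**, 271–283 (1975).

[HM] R. Howe and C. C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. **32**, 72–96 (1979).

[HO] D. Harlow and H. Ooguri, *Symmetries in quantum field theory and quantum gravity*, arXiv:1810.05338.

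[K] H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. **92**, 336–354 (1959).

[NS] M. Niedermaier and E. Seiler, *Non-amenability and spontaneous symmetry breaking – the hyperbolic spin-chain*, hep-th/0312293.

[P] L. Pukánszky, *The Plancherel formula for the universal covering group of SL(R,2)*, Math. Ann. **156**, 96–143 (1964).

[S] E. Seiler, *The strange world of non-amenable symmetries*, arXiv:1011.2960.

[SZ] T. Spencer and M. R. Zirnbauer, *Spontaneous symmetry breaking of a hyperbolic sigma model in three dimensions*, Comm. Math. Phys. **252**, 167–187 (2004).

[T] M. Takesaki, *Theory of operator algebras II*, Springer, 2003.
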